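\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=1.2in,right=1.2in]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem*{THMA}{Theorem A}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem*{assumptions}{Standing Assumptions}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\slope}{slope}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{An Elementary Proof of the Automatic Continuity\\ Classification of Stable Surfaces}
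\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bestvina, Domat and Rafi showed that the homeomorphism group and the mapping
class group of a stable surface have the automatic continuity property exactly
when all ends of the surface are telescoping. We give a short, self-contained
proof of both directions. The main new ingredient is a construction of
discontinuous homomorphisms from twisting numbers about a pair of curves. It
replaces curve graphs, projection complexes and pseudo-Anosov maps.
\end{abstract}

\section{Introduction}

When is a homomorphism out of a topological group forced to be continuous? If
this happens whenever the target is separable, the group is said to have the
\textbf{automatic continuity property (AC)}. The property is known for the
homeomorphism groups of the Cantor set and the line \cite{RS}, of compact
manifolds \cite{Rosendal,Mann16}, and of various noncompact manifolds
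\cite{Mann24,Vlamis}. Groups associated to infinite-type surfaces can fail to
have it \cite{Mann24,Domat,Dickmann}, although a mapping class group always has
a unique Polish group topology \cite{GILV}.

In this paper we reprove the theorem of Bestvina, Domat and Rafi that settles
the question for stable surfaces. Throughout, $\Sigma$ is a connected orientable
surface with empty boundary, and $\Map(\Sigma)=\Homeo(\Sigma)/\Homeo_0(\Sigma)$.
The terminology for ends is recalled in Section~\ref{sec:ends}.

\begin{THMA}[\cite{BDR}]
For a stable surface $\Sigma$ the following are equivalent.
\begin{enumerate}[(a)]
\item $\Homeo(\Sigma)$ has AC.
\item $\Map(\Sigma)$ has AC.
\item Each end $x$ of $\Sigma$ is \textbf{telescoping}, meaning that one of the
following holds:
\begin{enumerate}[1.]
\item $x$ is an isolated puncture;
\item $x$ is of Cantor type;
\item $x$ is a successor, its predecessors are all of Cantor type, and $x$ is
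not an isolated point of the set of ends accumulated by genus.
\end{enumerate}
\end{enumerate}
\end{THMA}

The larger simplification is in the negative direction, (b)$\Rightarrow$(c). The
proof in \cite{BDR} finds nondisplaceable subsurfaces in three separate cases
and then appeals to an extension of the results of Domat \cite{Domat}. These
rest on the hyperbolicity of curve graphs \cite{MM1}, on projection complexes
\cite{BBF}, and on the quasimorphisms that \cite{BF} attaches to pseudo-Anosov
maps. We keep Domat's idea of testing an infinite product against a sequence of
quasimorphisms with a common defect. However, we write the quasimorphisms down
directly, using two Dehn twists, and a single construction covers every
non-telescoping end. None of the results just listed is needed.

Our quasimorphisms count chains of nested walls. Such chains come from
Bowditch's annulus systems \cite{Bowditch}, and subtracting a backward count
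from a forward count goes back to Brooks \cite{Brooks}; see also \cite{EF}, and
\cite{PZ} for related uses of walls. The estimates on twisting that we need are
signed versions of known facts about annular projections
\cite{MM2,Behrstock,Mangahas,BBF}, and we include short proofs.

In the positive direction, (c)$\Rightarrow$(a), we shorten the argument of
\cite{BDR}. Big annuli, bricks, the swindle, and the device of borrowing ends to
make room are taken from that paper. Diagonalization and almost disjoint
families come from \cite{RS,Rosendal,Mann16,Mann24}. We make two changes. First,
we apply the pigeonhole principle before diagonalizing, so that the good brick
we find is a tail of the one we started with. Second, we cut each neighborhood
of an end in two at the outset. This removes the need to manufacture fixed ends,
and it replaces three rounds of fragmentation by one. The Steinhaus exponent
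drops from $4896$ to $560$.

Apart from textbook facts about curves \cite{FM}, we quote four results, each
also used in \cite{BDR}: the Steinhaus criterion, the classification of
surfaces, a theorem of Mann and Rafi on equivalent ends, and Edwards--Kirby
fragmentation. Each is stated below. We do not revisit the separate theorem of
\cite{BDR} on Stone spaces.

\subsection{The Plan of the Proof}

Section~\ref{sec:ends} recasts the telescoping condition. Roughly, $x$ is
telescoping when one annular region around $x$ already holds as much genus, and
as many ends of each type, as a whole punctured neighborhood of $x$.

If there is such a region, then all sufficiently wide regions around $x$ are
homeomorphic, and $x$ can be treated like a puncture. This gives automatic
continuity in four steps (Section~\ref{sec:surfaces}).

If there is none, then the regions keep growing as they approach $x$.
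Arbitrarily close to $x$ we then find two crossing curves that cut off regions
of different sizes. Such a pair cannot be moved off itself by the stabilizer of
a neighborhood of $x$, and this yields a quasimorphism
(Section~\ref{sec:failure}).

\section{Background on Automatic Continuity}

Call a subset $W$ of a group $G$ \textbf{$\sigma$-syndetic} if $W=W^{-1}$ and
$G$ is a countable union of translates $g_nW$. If $g$ and $h$ lie in the same
translate, then $g^{-1}h\in W^2$. If $G$ is Polish, then $W$ is somewhere dense
by Baire's theorem, so $\overline{W^2}$ is a neighborhood of the identity.

\begin{PROP}[{Steinhaus criterion \cite[Proposition 2]{RS}}]\label{prop:RS}
Let $G$ be a topological group. If there is $N$ such that $W^N$ is a
neighborhood of the identity for every $\sigma$-syndetic $W\subset G$, then $G$
has AC.
\end{PROP}

The next lemma is the usual diagonal argument; compare \cite[Section
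3]{Mann24}. We write $[a,b]=aba^{-1}b^{-1}$.

\begin{LEM}\label{lem:diagonal}
Let $W\subset G$ be $\sigma$-syndetic, and let $K=\prod_{n\geq1}K_n$ be a
subgroup of $G$ that is a full direct product. Then there is $n$ such that
$[a,b]\in W^8$ for all $a,b\in K_n$.
\end{LEM}

\begin{proof}
For some $n$, the set $g_nW\cap K$ projects onto $K_n$. Otherwise we could pick
each $k_n\in K_n$ outside this projection, and $(k_n)$ would lie in no
translate. It follows that $W^2\cap K$ projects onto $K_n$.

Group the factors into infinitely many infinite blocks. The observation, applied
to the blocks, gives a block $L$ onto which $W^2\cap K$ projects. Applied to
$L$, it gives a factor $K_n$ of $L$ onto which $W^2\cap L$ projects. For
$a,b\in K_n$, take $a'\in W^2\cap L$ with $K_n$-coordinate $a$, and
$b'\in W^2\cap K$ with $L$-coordinate $b$. Then $[a,b]=[a',b']\in W^8$.
\end{proof}

In the other direction we will use the following.

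\begin{LEM}\label{lem:index}
If $G$ has AC, then every subgroup of countable index is closed.
\end{LEM}

\begin{proof}
The action on cosets is a homomorphism to the symmetric group of a countable
set, which is separable. By continuity the subgroup is open, hence closed.
\end{proof}

\section{End Spaces}\label{sec:ends}

Let $E$ be the space of ends of $\Sigma$, and let $E_g$ be the closed subset of
ends accumulated by genus. Homeomorphisms between subsets of $E$ must respect
$E_g$, and neighborhoods in $E$ are clopen.

\begin{THM}[Classification of surfaces \cite{Kerekjarto,Richards}]\label{thm:class}
Suppose two connected oriented surfaces with compact boundary have the same
genus. Then any homeomorphism between their pairs $(E,E_g)$, together with any
orientation-preserving homeomorphism between their boundaries, is induced by a
homeomorphism of the surfaces.
\end{THM}

The \textbf{type} of an end is its $\Homeo(\Sigma)$-orbit. Two ends with
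homeomorphic pointed neighborhoods have the same type: exchange small disjoint
neighborhoods and apply Theorem~\ref{thm:class}. Following \cite{MR23}, write
$y\preceq x$ if $x$ is in the closure of the type of $y$. By \cite[Theorem
1.2]{MR24}, we have $y\preceq x\preceq y$ exactly when $x$ and $y$ have the same
type. Write $y\prec x$ if $y\preceq x$ and the types differ.

\begin{DEF}[\cite{MR23,BDR}]
A neighborhood $U$ of $x\in E$ is \textbf{stable} if every neighborhood of $x$
contains a neighborhood $U'$ with $(U',x)\cong(U,x)$. The surface is
\textbf{stable} if each end has a stable neighborhood. An end $x$ is of
\textbf{Cantor type} if its type meets some neighborhood of $x$ in a Cantor set.
It is a \textbf{successor} if there are pairwise incomparable ends
$y_1,\dots,y_n\prec x$, with $n\geq1$, such that each $z\prec x$ satisfies
$z\preceq y_i$ for some $i$. The $y_i$, whose types are determined by $x$, are
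its \textbf{predecessors}.
\end{DEF}

From here on $\Sigma$ is stable. Note that a neighborhood of $x$ contained in a
stable neighborhood of $x$ is again stable.

\begin{LEM}\label{lem:stable}
Let $U$ be a stable neighborhood of $x$.
\begin{enumerate}[(i)]
\item A clopen subset of $U$ that misses $x$ has a sequence of disjoint clopen
copies in $U\setminus\{x\}$ converging to $x$. So every type occurring in
$U\setminus\{x\}$ accumulates at $x$, and $z\preceq x$ for all $z\in U$.
\item The end $x$ is of Cantor type if and only if its type occurs in
$U\setminus\{x\}$.
\end{enumerate}
Moreover, every clopen subset of $E$ is a finite disjoint union of stable
neighborhoods.
\end{LEM}

\begin{proof}
For (i), take the images of the set in smaller and smaller copies of $(U,x)$.
For (ii), note that the type of $x$ is closed in $U$, since a limit point
$z\in U$ satisfies $x\preceq z\preceq x$. If the type occurs in
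$U\setminus\{x\}$, then it accumulates at $x$, hence at each of its points, and
so it meets $U$ in a Cantor set. The converse is clear.

Finally, write the given clopen set as a union of stable neighborhoods
$U_1,\dots,U_k$ of distinct points $x_1,\dots,x_k$. Choose disjoint
neighborhoods $N_j\subset U_j$ of the $x_j$, and delete $N_j$ from $U_i$
whenever $i\ne j$. The sets $U_i\setminus\bigcup_{j<i}U_j$ now form the
partition.
\end{proof}

The next lemma is a form of \cite[Lemma 4.18]{MR23}.

\begin{LEM}\label{lem:absorb}
Let $C,D\subset E$ be clopen. If every type occurring in $C$ occurs infinitely
often in $D$, then the disjoint union $D\sqcup C$ is homeomorphic to $D$.
\end{LEM}

\begin{proof}
The type of any $z\in C$ accumulates at some $y\in D$, which has a stable
neighborhood $V\subset D$. So a neighborhood of $z$ has a clopen copy in $V$
missing $y$. By compactness, $C$ is a finite disjoint union of clopen sets $N$
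that have such copies. For each of them, Lemma~\ref{lem:stable}(i) gives
disjoint copies $N_1,N_2,\ldots\subset D$ converging to a point. The shift
$N\to N_1\to N_2\to\cdots$ shows that $D\sqcup N\cong D$.
\end{proof}

Both halves of the proof use the telescoping condition only in the following
form.

\begin{PROP}\label{prop:criterion}
Let $U$ be a stable neighborhood of $x$. Then $x$ is telescoping if and only if
\begin{enumerate}[(T1)]
\item some clopen set $C\subset U$ missing $x$ contains infinitely many ends of
each type that occurs in $U\setminus\{x\}$, and
\item $x$ is not an isolated point of $E_g$.
\end{enumerate}
\end{PROP}

\begin{proof}
If $U=\{x\}$, both sides say that $x$ is a puncture. If $x$ is of Cantor type,
both sides hold: take for $C$ a small neighborhood of another end of that type
in $U$. So assume neither is the case. By Lemma~\ref{lem:stable}, the types
occurring in $U\setminus\{x\}$ are then exactly those of the ends $z\prec x$.

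Suppose $x$ is telescoping. Then (T2) holds. Choose the predecessors $y_i$ in
$U\setminus\{x\}$, and let $C$ be a small neighborhood of $\{y_1,\dots,y_n\}$.
If $z\preceq y_i$, then the type of $z$ accumulates at $y_i$; when the two types
agree, this is because $y_i$ is of Cantor type. This gives (T1).

Conversely, assume (T1) and (T2). Cover the nonempty set $C$ by stable
neighborhoods of finitely many of its points. Among these points, keep one of
each maximal type, and call them $y_1,\dots,y_n$. Every $z\prec x$ has its type
represented in $C$, so $z\preceq y_i$ for some $i$. Thus $x$ is a successor with
predecessors $y_i$. By (T1), the type of $y_i$ accumulates at some $z\in C$.
Then $y_i\preceq z\preceq y_j$ for some $j$, which forces $j=i$. So this type
accumulates at one of its own points, and $y_i$ is of Cantor type by
Lemma~\ref{lem:stable}(ii).
\end{proof}

\section{Surfaces with Telescoping Ends}\label{sec:surfaces}

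This section proves the positive direction of Theorem A in the following form.

\begin{THM}\label{thm:positive}
Suppose all ends of the stable surface $\Sigma$ are telescoping. Then $W^{560}$
is a neighborhood of the identity for every $\sigma$-syndetic
$W\subset\Homeo(\Sigma)$.
\end{THM}

Fix a metric on the end compactification $\hat\Sigma=\Sigma\cup E$. The Polish
group $G=\Homeo(\Sigma)$ acts on $\hat\Sigma$, and its topology is that of
uniform convergence there. Subsurfaces are taken to include their ends. Write
$G(Z)$ for the group of elements that are the identity outside $Z$.

\subsection{Telescopes and Big Annuli}

A \textbf{cap} is a connected subsurface, closed in $\hat\Sigma$, bounded by a
single circle. Given a cap $\Omega$ and a point or end $x$ in its interior, a
\textbf{ring} is either $\partial\Omega$ or a simple closed curve in $\Omega$
separating $x$ from $\partial\Omega$. We orient it as the boundary of the side
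containing $x$, and we say that this side lies \textbf{beyond} the ring. If a
ring $c'$ lies beyond a ring $c$, the \textbf{annulus} $A(c,c')$ is the
subsurface between them. It may have genus and ends.

\begin{DEF}
A cap $\Omega$ is a \textbf{telescope at $x$} in either of two situations:
\begin{itemize}
\item $\Omega$ is a disk in $\Sigma$ and $x$ is an interior point;
\item $x$ is a telescoping end, $\Omega\cap E$ is a stable neighborhood of $x$,
and $\Omega$ has genus zero unless $x\in E_g$.
\end{itemize}
An annulus $A(c,c')$ in a telescope is \textbf{big}, written $c\ll c'$, if it
contains infinitely many ends of each type occurring in $\Omega\setminus\{x\}$.
\end{DEF}

\begin{LEM}\label{lem:big}
Let $\Omega$ be a telescope at $x$.
\begin{enumerate}[(i)]
\item For each ring $c$, all rings $c'$ close enough to $x$ satisfy $c\ll c'$.
\item If $c\ll c'$ and $d\ll d'$, then any orientation-preserving homeomorphisms
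$c\to d$ and $c'\to d'$ extend to a homeomorphism $A(c,c')\to A(d,d')$.
\end{enumerate}
\end{LEM}

\begin{proof}
For a disk this is standard, so let $x$ be an end. By
Lemma~\ref{lem:stable}(i), a copy of the set $C$ from (T1) lies beyond $c$,
which gives (i). In (ii), the end spaces $D,D'$ of the two annuli satisfy
$D\cong D\sqcup D'\cong D'$ by Lemma~\ref{lem:absorb}. If $x\notin E_g$, both
annuli have genus zero. If $x\in E_g$, both meet $E_g$ by (T2), so both have
infinite genus. Now apply Theorem~\ref{thm:class}.
\end{proof}

\begin{assumptions}
The following hold in Steps 1--3.
\begin{enumerate}[(1)]
\item $\Omega$ is a union of finitely many disjoint telescopes $\Omega_i$ at
points $x_i$, and $X=\{x_i\}$. A ring now consists of one ring in each
$\Omega_i$. Annuli and the relation $\ll$ are understood componentwise, so
Lemma~\ref{lem:big} still applies.
\item $W\subset G$ is $\sigma$-syndetic and $G(\Omega)\subset\overline{W^2}$.
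\end{enumerate}
\end{assumptions}

A \textbf{ladder} is a sequence of rings
$\partial\Omega=c_0\ll c_1\ll c_2\ll\cdots$ converging to $X$. Its annuli are
$Y_n=A(c_n,c_{n+1})$, and its \textbf{brick} is $Y_1\cup Y_3\cup Y_5\cup\cdots$.
Any infinite union of pairwise nonadjacent $Y_n$ with $n\geq1$ is the brick of a
subladder. Homeomorphisms defined annulus by annulus extend continuously to $X$.
So by Lemma~\ref{lem:big}(ii), \emph{any ladder can be carried to any other by
an element of $G(\Omega)$ fixing $X$.}

\subsection{Step 1: Fragmentation}

\begin{LEM}\label{lem:fragment}
Suppose $f\in G$ fixes $X$ and is supported beyond a ring $c\gg\partial\Omega$.
Then $f$ is a product of two maps, each supported on a brick.
\end{LEM}

\begin{proof}
Since $f$ is continuous at $X$, Lemma~\ref{lem:big}(i) lets us choose, one after
another, rings
\[
c\ll e_1\ll d_1\ll d_1'\ll e_1'\ll e_2\ll d_2\ll d_2'\ll e_2'\ll\cdots
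\]
converging to $X$, with $e_n\ll f(d_n)$ and $f(d_n')\ll e_n'$. By
Lemma~\ref{lem:big}(ii), the restriction of $f$ to $A(d_n,d_n')$ extends to a
map supported on $A(e_n,e_n')$. The product $s$ of these extensions is supported
on the brick $\bigcup_n A(e_n,e_n')$, and $s^{-1}f$ is supported on the brick
$A(c,d_1)\cup\bigcup_n A(d_n',d_{n+1})$.
\end{proof}

\subsection{Step 2: Finding Commutators}

A \textbf{brick commutator} is an element $[a,b]$ with $a,b\in G(\cB)$ for some
brick $\cB$. The following is the swindle of \cite{BDR}, written as a recursion.

\begin{LEM}\label{lem:swindle}
A map $f$ supported on a brick is a product of two brick commutators.
\end{LEM}

\begin{proof}
After conjugating, we may take the brick to be $\bigcup_{n\geq1}Y_{4n}$. Let
$f_n\in G(Y_{4n})$ be the restriction of $f$. Put $L_n=A(c_{4n-1},c_{4n+6})$,
and use Lemma~\ref{lem:big}(ii) to choose $s_n\in G(L_n)$ with
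$s_n(Y_{4n})=Y_{4n+4}$. Define $u_n,v_n\in G(Y_{4n})$ recursively by $v_1=1$ and
\[
f_n=\begin{cases}u_nv_n& n\text{ odd},\\ v_nu_n& n\text{ even},\end{cases}
\qquad\qquad v_{n+1}=s_nu_n^{-1}s_n^{-1}.
\]
Since $[u_n,s_n]=u_nv_{n+1}$, comparing the two sides on each $Y_{4n}$ gives
\[
f=\prod_{n\text{ odd}}[u_n,s_n]\cdot\prod_{n\text{ even}}[u_n,s_n].
\]
The $L_n$ with $n$ of one parity are disjoint and form a brick. So each of the
two products is a brick commutator $[\prod u_n,\prod s_n]$.
\end{proof}

\subsection{Step 3: Pigeonhole}

\begin{LEM}\label{lem:pigeon}
Every brick commutator lies in $W^{28}$.
\end{LEM}

\begin{proof}
Let $\cB=Y_1\cup Y_3\cup\cdots$. A \textbf{tail} of $\cB$ is what remains after
deleting finitely many initial annuli. Take an uncountable family of infinite
sets $J$ of odd positive integers, any two with finite intersection. For each
$J$ choose $t_J\in G(\Omega)$ fixing $X$ with $t_J(\cB)=\bigcup_{j\in J}Y_j$.
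Infinitely many of these maps, say $t_0,t_1,t_2,\dots$, lie in one translate of
$W$, so that $w_n=t_0^{-1}t_n\in W^2$.

The bricks $w_n(\cB)$ consist of annuli $t_0^{-1}(Y_j)$ with $j$ odd, and any
two share only finitely many. So there are tails $\cB_n$ of $\cB$ for which the
$w_n(\cB_n)$ are pairwise disjoint, and $G$ contains the full product of the
groups $G(w_n\cB_n)$. Apply Lemma~\ref{lem:diagonal} and conjugate back by
$w_n$. We obtain a tail $\cB_n$ such that all commutators of $G(\cB_n)$ lie in
$W^{12}$.

The remainder $Z=\cB\setminus\cB_n$ is compact and lies in a big annulus
$A(c_1,c_k)$. An annulus $Y$ of $\cB_n$ is homeomorphic to $A(c_0,c_3)$, so it
splits into three big annuli. Some element of $G(\Omega)$ carries $A(c_1,c_k)$
to the middle one. Mapping $Z$ into the interior of $Y$ is an open condition, so
some element of $W^2$ does this too. Hence all commutators of $G(Z)$ lie in
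$W^{16}$. Since $G(\cB)=G(Z)\times G(\cB_n)$, the lemma follows.
\end{proof}

\subsection{Step 4: Wrapping Up}

Let $D\subset\Omega$ be two caps. Say that $D$ \textbf{has room} in $\Omega$ if
there is a point $x$, fixed by $G(D)$, such that $\Omega$ is a telescope at $x$
and $D$ lies beyond a ring $c\gg\partial\Omega$. Steps 1--3 combine to give the
following.

\begin{PROP}\label{prop:room}
Let $W\subset G$ be $\sigma$-syndetic, and let $\Omega_1,\dots,\Omega_k$ be
disjoint caps with $G(\bigcup\Omega_i)\subset\overline{W^2}$. If $D_i$ has room
in $\Omega_i$ for each $i$, then $G(\bigcup D_i)\subset W^{112}$.\qed
\end{PROP}

\begin{LEM}\label{lem:twocaps}
Let $\Omega$ be a telescope at $x$.
\begin{enumerate}[(i)]
\item Every cap $D$ in the interior of $\Omega$ with $x\notin D$ has room in
$\Omega$.
\item The ends of $\Omega$ are covered by two disjoint caps that have room in
$\Omega$.
\end{enumerate}
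\end{LEM}

\begin{proof}
(i) Choose rings $d\ll d'$ separating $D$ from $x$. Join $D$ by an arc in the
interior of $\Omega$ to the cap beyond $d'$, and let $c$ bound a regular
neighborhood of the union. Then $A(\partial\Omega,c)$ contains all ends of
$A(d,d')$, so it is big.

(ii) Choose rings $\partial\Omega\ll c\ll c'$, and let $D'$ be the cap beyond
$c'$. Let $D''$ be a cap in the interior of $A(\partial\Omega,c')$ containing
all ends of that annulus. By (i), $D''$ has room. If $x$ is the only end of its
type in $\Omega$, then $G(D')$ fixes $x$, so $D'$ has room. Otherwise
$\Omega\setminus D'$ contains an end $x'$ of the same type (when $\Omega$ is a
disk, take any interior point $x'\notin D'$). Exchanging small neighborhoods of
$x$ and $x'$ shows that $\Omega$ is also a telescope at $x'$, so (i) applies to
$D'$.
\end{proof}

\begin{THM}[{Edwards--Kirby \cite[Theorem 5.1 and the proof of Corollary 1.3]{EK}}]\label{thm:EK}
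Let $O_1,\dots,O_k\subset\Sigma$ be open sets covering a compact set
$\Sigma_0\subset\Sigma$. Every $g\in G$ close enough to the identity factors as
$g_1\cdots g_kg'$, where $g_j$ has compact support in $O_j$ and $g'$ is the
identity on $\Sigma_0$.
\end{THM}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Choose $\kappa>0$ so that $\overline{W^2}$ contains every map that moves points
by less than $\kappa$. Call a cap small if its diameter is less than $\kappa$.
Proposition~\ref{prop:room} applies to any finite family of disjoint small caps.

Cover $E$ by finitely many disjoint small caps. Partitioning their ends as in
Lemma~\ref{lem:stable}, we find finitely many disjoint small telescopes
$\Omega_i$ covering $E$. Let $D_i',D_i''\subset\Omega_i$ be given by
Lemma~\ref{lem:twocaps}(ii). Removing the interiors of all of these leaves a
compact surface $\Sigma_0\subset\Sigma$. Cover $\Sigma_0$ by open sets
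$O_1,O_2,O_3$, each the interior of a finite union of disjoint small disks. For
instance, place the disks along the vertices, edges and faces of a fine
triangulation.

By Theorem~\ref{thm:EK}, every $g$ near the identity equals $g_1g_2g_3g_4g_5$,
where $g_j$ has compact support in $O_j$ for $j\leq3$, and
$g_4\in G(\bigcup D_i')$ and $g_5\in G(\bigcup D_i'')$. A compact subset of the
interior of a disk lies in a smaller disk, which has room by
Lemma~\ref{lem:twocaps}(i). So Proposition~\ref{prop:room} puts each of the five
factors in $W^{112}$.
\end{proof}

\section{Failure of Automatic Continuity}\label{sec:failure}

This section proves the negative direction of Theorem A in the following form.

\begin{THM}\label{thm:negative}
If the stable surface $\Sigma$ has a non-telescoping end, then $\Map(\Sigma)$
has a subgroup of countable index that is not closed.
\end{THM}

\subsection{Quasimorphisms from Walls}

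The \textbf{defect} of a function $q\colon H\to\Z$ on a group is the supremum of
$|q(g)+q(h)-q(gh)|$. A function of finite defect is a \textbf{quasimorphism}.

Let $H$ act on a set $R$. A \textbf{wall} is an ordered pair $w=(w^-,w^+)$ of
disjoint subsets of $R$, its \textbf{sides}, whose union is not all of $R$. It
\textbf{separates $P$ from $Q$} if $P\subset w^-$ and $Q\subset w^+$. Two walls
are \textbf{transverse} if each side of one meets each side of the other. Write
$w<v$ if $w^+\cup v^-=R$. This implies $w^-\subset v^-$ and $v^+\subset w^+$, so
it is a strict partial order. Given an $H$-invariant family of walls, let
$(P\,|\,Q)$ be the greatest length of a chain of walls in the family, all
separating $P$ from $Q$.

\begin{LEM}\label{lem:walls}
Suppose no two walls of the family are transverse, and only finitely many
separate any given point from another. Then for each $\rho\in R$ the function
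\[
q(h)=(\rho\,|\,h\rho)-(h\rho\,|\,\rho)
\]
has defect at most $9$.
\end{LEM}

\begin{proof}
We claim that for all $r,s,t\in R$,
\begin{equation}\label{eq:tripod}
(r\,|\,s)-1\ \leq\ (r\,|\,s,t)+(r,t\,|\,s)\ \leq\ (r\,|\,s)+2.
\end{equation}
The first inequality holds because at most one wall of a chain has $t$ in
neither side. For the second, let $w_1<\dots<w_k$ separate $r$ from $\{s,t\}$,
and let $v_1<\dots<v_l$ separate $\{r,t\}$ from $s$. All of these separate $r$
from $s$, so we may assume $k,l\geq2$, and it suffices to show $w_{k-1}<v_2$. If
this fails, there is $u\notin w_{k-1}^+\cup v_2^-$. Then
\[
u\in w_k^-\cap v_1^+,\qquad r\in w_k^-\cap v_1^-,\qquad
t\in w_k^+\cap v_1^-,\qquad s\in w_k^+\cap v_1^+,
\]
so $w_k$ and $v_1$ are transverse. This proves the claim.

With $(r,s,t)=(\rho,g\rho,gh\rho)$, the quantity $q(g)+q(h)-q(gh)$ equals
\[
(r\,|\,s)+(s\,|\,t)+(t\,|\,r)-(s\,|\,r)-(t\,|\,s)-(r\,|\,t).
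\]
Replace each term by the corresponding middle expression of \eqref{eq:tripod}.
The resulting twelve terms cancel in pairs, and the total error is at most $9$.
\end{proof}

\subsection{Twisting}

Let $\Sigma$ be of infinite type, and fix an orientation and a complete
hyperbolic metric. From now on a \textbf{curve} is an isotopy class of
essential, nonperipheral simple closed curves, represented by its geodesic. Two
curves \textbf{cross} if their geometric intersection number is positive.

Let $\alpha$ be a curve, $\tilde\alpha\subset\mathbb H^2$ a lift, and $\tau$ a
generator of its stabilizer in $\pi_1(\Sigma)$. Identify each component of
$\partial\mathbb H^2\setminus\partial\tilde\alpha$ with $\R$ so that $\tau$ acts
by adding $1$. Looking in the direction of $\tau$, a geodesic $\ell$ crossing
$\tilde\alpha$ has a left endpoint $a$ and a right endpoint $b$. Set
$\slope(\ell)=b-a$. If $\ell'$ has endpoints $a',b'$, then $\tau^k\ell'$ crosses
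$\ell$ exactly when $k$ is strictly between $a-a'$ and $b-b'$. Let
$n(\ell,\ell')$ be the number of such $k$, given the sign of
$\slope(\ell')-\slope(\ell)$. It is within $1$ of this difference. In
particular, the slopes of two lifts of one curve differ by at most $1$.

\begin{DEF}
For curves $r,s$ crossing $\alpha$, the \textbf{twisting} $\tw_\alpha(r,s)$ is
the average of $n(\tilde r,\tilde s)$. Here $\tilde r$ and $\tilde s$ run over
the finitely many $\langle\tau\rangle$-orbits of lifts of $r$ and of $s$ that
cross $\tilde\alpha$.
\end{DEF}

Thus $\tw_\alpha(r,s)=-\tw_\alpha(s,r)$, and $\tw_\alpha(r,s)$ is within $1$ of
the mean slope of $s$ minus the mean slope of $r$. The number $n$ does not
depend on the choice of $\tau$ and is determined by the cyclic order of
endpoints. So $\tw_{h\alpha}(hr,hs)=\tw_\alpha(r,s)$ for every
orientation-preserving mapping class $h$. We write $T_\alpha$ for the Dehn twist
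about $\alpha$, in the direction that increases slopes.

\begin{LEM}\label{lem:rectangle}
Let $\tilde\beta$ be a lift of a curve, and suppose it crosses $\tilde\alpha$.
Then no other lift of $\alpha$ crosses both $\tilde\beta$ and $\tau\tilde\beta$.
\end{LEM}

\begin{proof}
Otherwise the four lines bound a quadrilateral. Lifts of $\alpha$ are disjoint,
so any lift that enters it through $\tilde\beta$ leaves through
$\tau\tilde\beta$, and conversely. Hence the next lift of $\alpha$ after
$\tilde\alpha$ along $\tilde\beta$ is also the next one along $\tau\tilde\beta$.
It is therefore $\tau$-invariant. But $\tilde\alpha$ is the only
$\tau$-invariant geodesic.
\end{proof}

Part (iii) below is the Behrstock inequality \cite{Behrstock} for annuli.
Another elementary proof of it, due to Leininger, appears in \cite{Mangahas}.

\begin{LEM}\label{lem:twist}
The following hold whenever the terms are defined.
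\begin{enumerate}[(i)]
\item $|\tw_\alpha(r,s)+\tw_\alpha(s,t)-\tw_\alpha(r,t)|\leq3$.
\item $|\tw_\alpha(r,T_\alpha^Mr)-M|\leq3$.
\item If $|\tw_\alpha(\beta,r)|>6$, then $|\tw_\beta(\alpha,r)|\leq6$.
\item Given $r,s$, only finitely many $\alpha$ have $|\tw_\alpha(r,s)|>2$.
\item Given $r,\beta$, there is $C\geq0$ such that
$\tw_\alpha(r,T_\beta^Mr)\geq-C$ for all $\alpha$ and all $M\geq0$.
\end{enumerate}
\end{LEM}

\begin{proof}
(i) Compare each term with the difference of mean slopes.

(ii) Consider the two complementary regions of the preimage of $\alpha$ that are
adjacent to $\tilde\alpha$. Away from collars, some lift of $T_\alpha^M$ is the
identity on the left region and equals $\tau^M$ on the right one. So it fixes
some left endpoint and adds $M$ to some right endpoint. It also preserves order
and commutes with $\tau$. Therefore it adds $M$ to the slope of each lift of
$r$, with error at most $2$.

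(iii) Take crossing lifts $\tilde\alpha,\tilde\beta$, with stabilizers generated
by $\tau,\sigma$. By Lemma~\ref{lem:rectangle}, the four lines
$\tau^{\pm1}\tilde\beta$ and $\sigma^{\pm1}\tilde\alpha$ are pairwise disjoint.
They cut off four disjoint half-planes, one around each end of $\tilde\alpha$
and of $\tilde\beta$. If $|\tw_\alpha(\beta,r)|>6$, then the slope of any lift
of $r$ crossing $\tilde\alpha$ differs from that of $\tilde\beta$ by more than
$3$. Such a lift crosses three consecutive lines $\tau^k\tilde\beta$, so some
lift of $r$ crosses both of $\tau^{\pm1}\tilde\beta$. If also
$|\tw_\beta(\alpha,r)|>6$, then some lift of $r$ crosses both of
$\sigma^{\pm1}\tilde\alpha$. These two lifts have linked endpoints, which is
impossible since $r$ is simple.

(iv) If $|\tw_\alpha(r,s)|>2$, there are lifts such that $\tilde r$ crosses
$\tau^{-1}\tilde s$, $\tilde s$ and $\tau\tilde s$. Then
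$\tilde r,\tau\tilde r,\tilde s,\tau\tilde s$ bound a quadrilateral with
opposite vertices $p=\tilde r\cap\tilde s$ and $\tau p$. Its side on $\tilde r$
is shorter than the closed geodesic $r$. Otherwise the translate of $\tilde s$
by one period along $\tilde r$ would meet that side, and so cross
$\tau\tilde r$, contrary to Lemma~\ref{lem:rectangle}. Likewise its side on
$\tau\tilde s$ is shorter than $s$. So $\alpha$ is homotopic to a loop of length
less than $\operatorname{length}(r)+\operatorname{length}(s)$ through one of the
finitely many crossings of $r$ and $s$. Such loops fall into finitely many
homotopy classes.

(v) Put $T=T_\beta^M$. If $\alpha=\beta$, use (ii). If $\alpha$ crosses a curve
$s$ fixed by $T$, then (i) gives
\[
\tw_\alpha(r,Tr)\geq\tw_\alpha(r,s)-\tw_{T^{-1}\alpha}(r,s)-3.
\]
When $\alpha$ crosses $\beta$, take $s=\beta$; by (iv), the right side is
bounded independently of $\alpha$ and $M$. When $\alpha$ is disjoint from
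$\beta$, take $s$ crossing $\alpha$ and disjoint from $\beta$; the right side is
then $-3$.
\end{proof}

\subsection{A Nondisplaceable Pair of Curves}

\begin{assumptions}
The following hold until Theorem~\ref{thm:negative} is proved.
\begin{enumerate}[(1)]
\item $x$ is a non-telescoping end, and $S$ is a cap whose ends form a stable
neighborhood $U$ of $x$. As $x$ is not a puncture, we can take $S$ so small that
$\gamma=\partial S$ is essential and nonperipheral. A ring now means a curve in
$S$, other than $\gamma$, separating $\gamma$ from $x$.
\item $H<\Map(\Sigma)$ consists of the orientation-preserving classes that
preserve $S$ up to isotopy. It has countable index, as there are countably many
curves. It fixes $x$, which by Lemma~\ref{lem:stable}(ii) is the only end of its
type in $U$.
\end{enumerate}
\end{assumptions}

The \textbf{size} of a ring $\alpha$ is the list consisting of the genus of
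$A(\gamma,\alpha)$ and its number of ends of each type. The entries lie in
$\{0,1,\dots,\infty\}$, and we compare sizes entry by entry. Size is
$H$-invariant, and $\size(\alpha)\leq\size(\beta)$ if $\beta$ lies beyond
$\alpha$.

\begin{LEM}\label{lem:size}
Beyond any ring $\alpha$ there is a ring $\beta$ with
$\size(\beta)\not\leq\size(\alpha)$.
\end{LEM}

\begin{proof}
Suppose not, and let $\beta$ tend to $x$. A type occurring in $U\setminus\{x\}$
occurs there infinitely often, so its entry in $\size(\beta)$ tends to infinity.
Its entry in $\size(\alpha)$ is therefore infinite, which gives (T1). If
$x\in E_g$, the same reasoning shows that $A(\gamma,\alpha)$ has infinite genus.
It then contains an end in $E_g$, whose type accumulates at $x$. This gives
(T2), so $x$ is telescoping, a contradiction.
\end{proof}

\begin{LEM}\label{lem:pair}
Beyond any ring $\lambda$ there are two crossing rings $\delta,\eps$ such that
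\begin{enumerate}[(i)]
\item for every $h\in H$, one of $\delta,\eps$ crosses one of $h\delta,h\eps$;
\item some curve $\rho$ crosses every ring in $H\delta\cup H\eps$.
\end{enumerate}
\end{LEM}

\begin{proof}
Take $\delta$ beyond $\lambda$, and $\eps'$ beyond $\delta$ with
$\size(\eps')\not\leq\size(\delta)$. Choose a curve $\zeta$ beyond $\lambda$
that crosses both, and set $\eps=T_\zeta\eps'$. This ring has the same size as
$\eps'$, and $i(\eps,\delta)=i(\zeta,\eps')\,i(\zeta,\delta)>0$ by
\cite[Proposition 3.4]{FM}.

If (i) fails, then $\delta\cup\eps$ and $h\delta\cup h\eps$ are disjoint
connected unions of rings, so one lies beyond the other. Thus $\delta$ is beyond
$h\eps$, or $h\delta$ is beyond $\eps$. Either way
$\size(\eps)\leq\size(\delta)$, which is false.

For (ii), apply Lemma~\ref{lem:size} to a ring beyond $\delta\cup\eps$. This
gives a ring $\eta$ with $\size(\eta)\not\leq\size(\delta)$ and
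$\size(\eta)\not\leq\size(\eps)$. Let $P\subset A(\gamma,\eta)$ be a pair of
pants with $\gamma$ and $\eta$ among its boundary circles. Form $\rho$ from an
essential arc of $P$ with both ends on $\gamma$ and an essential arc on the
other side of $\gamma$. A ring that does not cross $\rho$ can be isotoped off
$\gamma\cup\rho$, and hence off $P$. It then equals $\eta$ or lies beyond
$\eta$. Its size is at least that of $\eta$, so it is not in
$H\delta\cup H\eps$.
\end{proof}

\subsection{Building Quasimorphisms}

\begin{PROP}\label{prop:qm}
Let $\lambda$ be a ring, $\Phi\subset H$ a finite set, and $m\geq1$. There are a
homeomorphism $f$ with compact support in $\Sigma$ beyond $\lambda$, a curve
$\rho$, and a function $q\colon H\to\Z$ of defect at most $9$, such that
$q(f)\geq m$ and $q$ vanishes on $\Phi$ and on the stabilizer of $\rho$.
\end{PROP}

\begin{proof}
Take $\delta,\eps,\rho$ from Lemma~\ref{lem:pair} and let $R=H\rho$. Every curve
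in $R$ crosses every ring in $H\delta\cup H\eps$. In this proof, (i)--(v) refer
to Lemma~\ref{lem:twist}. Let $C$ be a constant satisfying (v) for both
$(\rho,\delta)$ and $(\rho,\eps)$. Using (iv), choose an integer $K$ such that
$K-9$ exceeds all of
\[
15,\qquad (2m+2)(C+3),\qquad |\tw_\delta(\rho,\eps)|,\qquad
|\tw_\eps(\delta,\rho)|,\qquad |\tw_\alpha(\rho,h\rho)|,
\]
where $h\in\Phi$ and $\alpha\in H\delta\cup H\eps$. Define
\[
w^-=\{r\in R:\tw_\delta(r,\eps)\geq K\},\qquad
w^+=\{s\in R:\tw_\eps(\delta,s)\geq K\}.
\]
For $r\in w^-$ and $s\in w^+$, (iii) gives $|\tw_\eps(r,\delta)|\leq6$ and
$|\tw_\delta(\eps,s)|\leq6$. By (i), both $\tw_\delta(r,s)$ and $\tw_\eps(r,s)$
are at least $K-9$. In particular $w^-$ and $w^+$ are disjoint. Neither contains
$\rho$, so $w=(w^-,w^+)$ is a wall. We use the family $Hw$. The wall $hw$ is
determined by the pair $(h\delta,h\eps)$, which we call its \textbf{cores}. We
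have shown:
\begin{equation}\label{eq:core}
\text{if a wall with core $\alpha$ separates $r$ from $s$, then }
\tw_\alpha(r,s)\geq K-9.
\end{equation}
By (iv), only finitely many walls separate a given $r$ from a given $s$.

\medskip\noindent\textbf{No two walls are transverse.} By
Lemma~\ref{lem:pair}, some core $\alpha$ of the first wall crosses some core
$\beta$ of the second. If both sides of the first wall contained a curve $r$
with $|\tw_\alpha(\beta,r)|\leq6$, then (i) and \eqref{eq:core} would give
$K-9\leq15$. So $|\tw_\alpha(\beta,\cdot)|>6$ throughout one side of the first
wall. Likewise $|\tw_\beta(\alpha,\cdot)|>6$ throughout one side of the second.
These two sides are disjoint by (iii).

Lemma~\ref{lem:walls} now shows that $q(h)=(\rho\,|\,h\rho)-(h\rho\,|\,\rho)$
has defect at most $9$. It vanishes on the stabilizer of $\rho$. It vanishes on
$\Phi$ by \eqref{eq:core} and the choice of $K$. Set
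\[
M=K+12,\qquad g=T_\eps^MT_\delta^M,\qquad f=g^{m+1}.
\]
It remains to show that $(\rho\,|\,f\rho)\geq m$ and $(f\rho\,|\,\rho)=0$.

\medskip\noindent\textbf{The forward count.} Let $r\in R\setminus w^+$ and put
$r'=T_\eps^{-M}r$. By (i) and (ii), $\tw_\eps(\delta,r')<K-M+6=-6$. So
$|\tw_\delta(r',\eps)|\leq6$ by (iii). Since $g^{-1}r=T_\delta^{-M}r'$, another
use of (i) and (ii) gives $\tw_\delta(g^{-1}r,\eps)\geq M-12=K$. Thus
$w^+\cup gw^-=R$, that is, $w<gw$. As $\rho$ is in neither side of $w$, it
follows that $\rho\in gw^-$ and $g\rho\in w^+$. Therefore the chain
$gw<g^2w<\dots<g^mw$ separates $\rho$ from $g^{m+1}\rho=f\rho$.

\medskip\noindent\textbf{The backward count.} The map $f$ is a product of $2m+2$
factors, each equal to $T_\delta^M$ or $T_\eps^M$. For such a factor $T$, any
$h\in H$ and any core $\alpha$, we have
\[
\tw_\alpha(h\rho,hT\rho)=\tw_{h^{-1}\alpha}(\rho,T\rho)\geq-C.
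\]
Summing along the product and using (i), we get
$\tw_\alpha(f\rho,\rho)\leq(2m+2)(C+3)<K-9$. By \eqref{eq:core}, no wall
separates $f\rho$ from $\rho$.
\end{proof}

\subsection{Proof of Theorem A}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
We choose $f_n,\rho_n,q_n$ inductively, writing $F_n=f_1\cdots f_n$ and $F_0=1$.
At stage $n$, apply Proposition~\ref{prop:qm} with $m=n$, with
$\Phi=\{F_0,\dots,F_{n-1}\}$, and with a ring $\lambda_n$ that separates $x$
from all earlier curves $\rho_j$ and from the supports of all earlier $f_j$. We
arrange that $\lambda_n\to x$. The supports of the $f_n$ are then disjoint and
leave every compact set, so the $F_n$ converge to $F=\prod_nf_n\in H$.

Let $V$ be the quotient of the vector space $\Q^\N$ by the subspace of bounded
sequences. Since the defects are uniformly bounded,
\[
Q\colon H\to V,\qquad Q(h)=\bigl(q_n(h)\bigr)_n
\]
is a homomorphism. We have $Q(F_j)=0$ for every $j$, because $q_n(F_j)=0$ when
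$n>j$. On the other hand, $F=F_{n-1}\cdot f_n\cdot\prod_{j>n}f_j$, and the last
factor fixes $\rho_n$. Hence $q_n(F)\geq n-18$, and $Q(F)\neq0$.

Choose a linear map $\phi\colon V\to\Q$ with $\phi(Q(F))\neq0$. The kernel of
$\phi\circ Q$ has countable index in $H$, and so in $\Map(\Sigma)$. It contains
every $F_j$ but not their limit $F$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Theorem~\ref{thm:positive} and Proposition~\ref{prop:RS} give
(c)$\Rightarrow$(a). Automatic continuity passes to quotient groups with the
quotient topology, so (a)$\Rightarrow$(b). Theorem~\ref{thm:negative} and
Lemma~\ref{lem:index} give (b)$\Rightarrow$(c).
\end{proof}

\end{document}
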